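\documentclass[onecolumn,amsmath,amssymb,aps,pre]{revtex4-2}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\widetilde\varphi}
\newcommand{\Ph}{\widetilde\Phi}
\newcommand{\sA}{\mathsf A}
\newcommand{\sP}{\mathsf P}
\newcommand{\sV}{\mathsf V}
\newcommand{\Aeff}{A_{\mathrm{eff}}}

\begin{document}

\title{Particle-Environment Interactions With Fluctuating Disorder:
A Convergent Defect Technique In Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The obstacles met by a diffusing particle often change while the particle moves. Membrane channels open and close, and the pathways through a polymer are continually rearranged. The defect technique expresses the propagator of a lattice walk with $M$ inert heterogeneities through determinants of order $M$, but only when the heterogeneities are frozen. If they switch independently of one another, the order grows exponentially with $M$. Here we remove this exponential. The propagator keeps its $M\times M$ form once the defect strengths are replaced by a memory matrix. For heterogeneities that preserve the steady state, including gates that close completely, we prove that the fast-switching expansion of this matrix converges at every non-zero switching rate. The error bound does not depend on the dimension, the domain, or the number and strength of the defects. At a fixed switching rate, the matrix is obtained to accuracy $\epsilon$ in $M\exp[O(\sqrt{\ln(1/\epsilon)})]$ operations. Heterogeneities that do not preserve the steady state reduce to a static problem with a number of defects of this same order. We also find necessary and sufficient conditions for the disorder indifference of the mean first-passage time, on any finite lattice, for frozen and for fluctuating disorder. The two conditions differ. As an application we obtain the diffusion coefficient of dynamic bond percolation, in any dimension, as a convergent series with a bounded remainder.
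\end{abstract}

\maketitle

\section{Introduction}

Many of the features that hinder or redirect a random walker have dynamics of their own. Molecules pass between cells through junctions that are gated at random \cite{bressloff}, and ions in polymer electrolytes hop along pathways that the host keeps renewing \cite{druger}. These heterogeneities are inert, since they neither create nor destroy particles. When they change on the time scale of the motion, they can be treated neither as frozen nor as equal to their average.

For frozen heterogeneities there is a general theory. Building on the defect technique of Montroll and Potts \cite{montroll} and on exact propagators in bounded domains \cite{giuggioli}, Sarvaharman and Giuggioli \cite{SG} wrote the propagator and the mean first-passage time (MFPT) in the presence of $M$ inert defects in terms of $M\times M$ determinants. They also found that in 1D the MFPT is unaffected by a permeable barrier placed behind the initial site, and called this disorder indifference. Related work has treated the continuum limit \cite{kay}, interfaces between media \cite{das}, and multiple targets, with a further instance of indifference \cite{review}. More recently Bao and Liang \cite{bao} derived the exact response of the MFPT of a Markov network to static changes in its rates. Blom and Thiele \cite{blom} found linear relations between time-averaged probabilities that survive arbitrary driving, although these relations do not determine the probabilities.

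Much less is known when each defect fluctuates independently. With $M$ two-state gates on $N$ sites, the walker and the gates form a Markov chain with $N2^M$ states, and the static theory applied to this chain involves $M2^{M-1}$ defects. The physics literature has avoided the difficulty by renewing all bonds at once \cite{druger}, by embedding one fluctuating bond in an effective medium \cite{harrison}, or by approximate renormalisation \cite{levermore}. Rigorous expansions exist when the dependence on the environment, or the departure from a tractable reference walk, is weak \cite{BMP,ABF}. Regeneration methods give limit theorems and orders of magnitude \cite{BZ,PSS}. To our knowledge, no deterministic method has been shown to give the propagator for many strong, independently switching defects to a prescribed accuracy at a cost polynomial in $M$.

We provide such a method. It contains the propagator of Ref.~\cite{SG} as the special case of defects with a single state. For defects that preserve the steady state, the determinants remain of order $M$. The extra work is linear in $M$ and grows more slowly than any power of the inverse accuracy. For all other inert defects the order of the determinants grows by a factor of the same slowly increasing kind. No weak-coupling or fast-switching assumption is needed in either case. We also characterise the arrangements of defects to which the MFPT is indifferent.

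Several of our tools are borrowed. We eliminate the environment by Zwanzig's projection \cite{zwanzig}, in the product basis of Mookerjee's augmented space \cite{mookerjee}. We use the classical fact that the transfer function of a contraction is contractive \cite{nagy}, and the idea of Peres, Stauffer and Steif \cite{PSS} of tracking the bonds that a walker has examined since they were last refreshed. The new step is to order the walker's memory by the total age of the information that it holds. The error then falls exponentially with the cut-off, whereas the number of memories grows only like the number of integer partitions.

The paper is arranged as follows. Section~\ref{sec:model} defines the model and Sec.~\ref{sec:prop} presents the propagator. Section~\ref{sec:fp} treats first-passage processes and disorder indifference. Section~\ref{sec:perc} applies the theory to dynamic percolation, and Sec.~\ref{sec:conc} concludes. The proofs are in the appendices.

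\section{Movement In Fluctuating Environments}\label{sec:model}

Consider a discrete-time walk on a lattice with $N$ non-absorbing sites. Let $A_{n,m}$ be the probability of a jump from $m$ to $n$ in the absence of disorder. The columns of $A$ sum to at most one, and any deficit represents absorption. We write $e_n$ for the unit vector at site $n$, with $e_n=0$ if $n$ is absorbing, and $\one$ for the vector of ones. The generating function of the homogeneous propagator is
\begin{equation}
\ph_{n_0}(n,z)=e_n\T\ph(z)e_{n_0},\qquad \ph(z)=(I-zA)^{-1},
\end{equation}
and we regard it as known \cite{giuggioli}.

A defect is a pair of vectors $b_k,c_k$ with a strength $\xi_k(t)$. At time $t$ the walker jumps according to
\begin{equation}\label{eq:A}
A_{\xi(t)}=A+\sum_{k=1}^M\xi_k(t)\,b_kc_k\T=A+B\,\Xi(t)\,C\T .
\end{equation}
Here $B$ and $C$ have columns $b_k$ and $c_k$, and $\Xi=\mathrm{diag}(\xi_1,\dots,\xi_M)$. For every value that $\xi$ takes, $A_\xi$ must be non-negative with column sums at most one. The walker does not influence the defects. We seek the heterogeneous propagator
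\begin{equation}
\Phi(t)=\big\langle A_{\xi(t-1)}\cdots A_{\xi(0)}\big\rangle,\qquad \Ph(z)=\sum_{t\ge0}z^t\Phi(t),
\end{equation}
where the brackets denote the average over the histories of the defects.

\subsection{Representation of the heterogeneities}

A paired defect $\{u,v\}$ of Ref.~\cite{SG} corresponds to
\begin{equation}\label{eq:pair}
b=e_u-e_v,\qquad c=\lambda_{v,u}e_u-\lambda_{u,v}e_v .
\end{equation}
At unit strength it lowers the probability of the jump $u\to v$ by $\lambda_{v,u}$ and that of $v\to u$ by $\lambda_{u,v}$, and it raises the probabilities of staying accordingly. Barriers, anti-barriers, one-way gates and long-range connections are all of this form. We call the defect symmetric when $\lambda_{v,u}=\lambda_{u,v}$. A sticky or slippery site $u$ is also a single defect, with $c=e_u$ and $b$ equal to the change in column $u$ of $A$.

We say that defect $k$ contains a site if $b_k$ or $c_k$ is non-zero there. Two sites are neighbours if $A$ connects them in either direction, or if some defect contains both. We fix a dimension $d$ and an integer $\Gamma$ such that at most $\Gamma$ defects contain any one site, and at most $\Gamma r^d$ sites lie within $r$ steps of any site, for all $r\ge1$. For short-range defects of bounded density on a $d$-dimensional lattice, $\Gamma$ does not depend on $N$ or $M$. These constants enter only the estimates of cost and the bounds in Sec.~\ref{sec:unbal}.

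We call the defects \emph{balanced} if there is a positive vector $w$ such that
\begin{equation}\label{eq:bal}
A_\xi w\le w\quad\text{entrywise, for every value taken by }\xi .
\end{equation}
This holds whenever the defects preserve a positive steady state of the homogeneous lattice, and it continues to hold when sites are made absorbing. Symmetric defects on an unbiased lattice are balanced with $w=\one$, even if they are impenetrable. For balanced defects we use the norm $\|f\|^2=\sum_n|f(n)|^2/w(n)$ and the matrix norm that it induces.

\subsection{Representation of the switching}\label{sec:switch}

The strength $\xi_k(t)$ is a function of a switch $\sigma_k(t)$. The switches are independent stationary Markov chains, each with at most $s$ states and with a positive stationary law $\pi_k$. After every jump of the walker, each switch is redrawn from $\pi_k$ with probability $1-\rho$. Otherwise it moves according to an arbitrary transition matrix $W_k$ that preserves $\pi_k$. Any finite family of chains with positive transition probabilities can be written in this way with some $\rho<1$. A switch with one state is a frozen defect, so frozen and fluctuating disorder may be mixed.

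The simplest example is the \emph{two-state gate}. Here $\xi_k=1$ with probability $\theta_k$, $\xi_k=0$ otherwise, and $W_k$ is the identity. Its strength has variance $v_k=\theta_k(1-\theta_k)$ and autocorrelation $\rho^t$. Thus $\rho=0$ is the limit of fast switching and $\rho\to1$ that of slow switching.

\section{Propagator With Fluctuating Heterogeneities}\label{sec:prop}

Eliminating the switches (Appendix~\ref{ap:elim}) gives, for arbitrary defects,
\begin{equation}\label{eq:prop}
\Ph_{n_0}(n,z)=\ph_{n_0}(n,z)-1+\frac{|H(n,n_0)|}{|H|},
\end{equation}
where the determinants are those of the $M\times M$ matrices
\begin{align}
H&=\Lambda(z)K(z)-z^{-1}I,\qquad K(z)=C\T\ph(z)B,\label{eq:H}\\
H(n,n_0)&=H-\Lambda(z)\,C\T\ph(z)e_{n_0}\,e_n\T\ph(z)B .\label{eq:Hn}
\end{align}
The switching enters only through the \emph{memory matrix} $\Lambda(z)$, given in Eq.~\eqref{eq:Lam}. For frozen defects of unit strength $\Lambda=I$, and Eqs.~\eqref{eq:prop}--\eqref{eq:Hn} reduce to the propagator of Ref.~\cite{SG}.

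By itself Eq.~\eqref{eq:prop} only moves the difficulty, because the definition of $\Lambda$ involves every configuration of the switches. Our main result is that these configurations need not be enumerated.

\subsection{Balanced heterogeneities}

Expand the memory matrix about the fast-switching limit, at fixed $\pi_k$ and $W_k$:
\begin{equation}\label{eq:series}
\Lambda(z)=\sum_{a=0}^\infty\rho^a\Lambda_a(z),\qquad \Lambda_0=\langle\Xi\rangle .
\end{equation}
Each $\Lambda_a$ is a polynomial in $z$ of degree at most $a$. We denote by $\Lambda^{[a]}$ the sum truncated after order $a$.

\emph{For balanced defects the series converges for every $\rho<1$ and $|z|\le1$, with
\begin{equation}\label{eq:eta}
\big\|B\,[\Lambda(z)-\Lambda^{[a]}(z)]\,C\T\big\|\le\eta_a=\frac{\rho^{a+1}}{1-\rho}.
\end{equation}
For $a\ge1$ the polynomials $\Lambda_0,\dots,\Lambda_a$ can be computed exactly in at most
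\begin{equation}\label{eq:cost}
M\,e^{\gamma\sqrt a}
\end{equation}
arithmetic operations, where $\gamma$ depends only on $\Gamma$, $d$ and $s$.}

The two statements are proved in Appendices~\ref{ap:conv} and~\ref{ap:cost}. Neither involves the size of the domain or the strength of the defects. To reach $\eta_a\le\epsilon$ it suffices to take $a\ge\ln[1/((1-\rho)\epsilon)]/\ln(1/\rho)$. At fixed $\rho$ the cost is therefore
\begin{equation}\label{eq:costeps}
M\exp\Big[O\Big(\sqrt{\ln(1/\epsilon)}\Big)\Big].
\end{equation}
If $\epsilon$ is any fixed inverse power of $M$, this is asymptotically smaller than the $O(M^3)$ operations with which one evaluates the static determinants by elimination. By comparison, direct sampling of trajectories has a cost that grows as $\epsilon^{-2}$.

Equation~\eqref{eq:eta} also controls the propagator. Let $\Ph^{[a]}$ be given by Eq.~\eqref{eq:prop} with $\Lambda^{[a]}$ in place of $\Lambda$, and let $g$ be the norm of either $\Ph(z)$ or $\Ph^{[a]}(z)$. Whenever $\eta_ag<1$,
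\begin{equation}\label{eq:errz}
\|\Ph(z)-\Ph^{[a]}(z)\|\le\frac{\eta_ag^2}{1-\eta_ag}.
\end{equation}
With the second choice of $g$, the bound involves only the approximation itself. In the time domain, whenever $\eta_a(t+1)\le1/2$,
\begin{equation}\label{eq:errt}
\|\Phi(t)-\Phi^{[a]}(t)\|\le2e\,(t+1)^2\eta_a .
\end{equation}
The order required therefore grows only logarithmically with time.

For two-state gates the first coefficients are simple (Appendix~\ref{ap:gates}). With $\kappa_{kl}=c_k\T b_l$ and
\begin{equation}
A_{\{k\}}=A+(1-\theta_k)b_kc_k\T+\sum_{l\ne k}\theta_lb_lc_l\T,
\end{equation}
one finds
\begin{align}
(\Lambda_a)_{kl}&=\delta_{k,l}\,v_kz^a\,c_k\T A_{\{k\}}^{\,a-1}b_k,&&a=1,2,3,\label{eq:low}\\
(\Lambda_4)_{kl}&=v_kv_l\,z^3\kappa_{kl}^2\kappa_{lk},&&k\ne l.\label{eq:four}
\end{align}
Up to third order each gate acts as a static defect with a $z$-dependent strength. At fourth order $\Lambda$ ceases to be diagonal although the gates are independent. The coupling comes from walkers that meet two adjacent gates in the order $l,k,l,k$.

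\subsection{Unbalanced heterogeneities}\label{sec:unbal}

Fluctuating one-way gates and sticky sites generally violate Eq.~\eqref{eq:bal}, and we do not claim that Eq.~\eqref{eq:series} converges for them at every $\rho$. They can instead be treated by giving the walker a finite memory (Appendix~\ref{ap:unbal}).

\emph{For arbitrary defects, any $\rho<1$ and any $a\ge1$, there is a time-independent Markov chain with the following properties. Its states are the $N$ sites and at most $Me^{\gamma\sqrt a}$ auxiliary states, each attached to a site. Its propagator is given by Eq.~\eqref{eq:prop} with $\Lambda=I$ and at most $Me^{\gamma\sqrt a}$ static defects. For any event that concerns the positions up to time $t$, the probabilities for this chain and for the true walk differ by at most $t\delta_a$, where}
\begin{equation}\label{eq:delta}
\delta_a=\rho^{a/2}\exp\left(\frac{\Gamma\sqrt\rho}{1-\sqrt\rho}\right).
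\end{equation}

To reach $\delta_a\le\epsilon$ one therefore needs determinants whose order is given by Eq.~\eqref{eq:costeps}, rather than an order exponential in $M$.

\section{First-Passage Processes}\label{sec:fp}

With fluctuating disorder the position of the walker is not a Markov process, so the first-passage probability is no longer a ratio of two propagators. We therefore make the targets absorbing in $A$, and assume that the homogeneous walk is absorbed with certainty from every site. For an initial distribution $\mu$, the generating function of the probability of first reaching any target is $1-(1-z)\one\T\Ph(z)\mu$. Exit problems are the case in which the targets form a boundary.

\subsection{Mean first-passage and exit times}

Let $V=\ph(1)\mu$ be the vector of mean occupation times of the homogeneous walk. Let $T\T=\one\T\ph(1)$ list its MFPTs from each site, so that the homogeneous MFPT is $\mathcal F=\one\T V=T\T\mu$. To each defect we attach the numbers
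\begin{equation}
J_k=c_k\T V,\qquad \tau_k=T\T b_k .
\end{equation}
For a symmetric barrier on an unbiased lattice, $J_k$ is proportional to the net number of homogeneous crossings of its bond, and $\tau_k$ is the difference between the MFPTs from its two sides. Summing the propagator over sites [see Eq.~\eqref{eq:wood}] gives the heterogeneous MFPT
\begin{equation}\label{eq:mfpt}
\mathfrak F=\mathcal F+\tau\T\big[I-\Lambda(1)K(1)\big]^{-1}\Lambda(1)\,J .
\end{equation}
This holds for balanced defects whenever the heterogeneous MFPT is finite from every site. For $\mu=e_{n_0}$, the error caused by truncating $\Lambda$ is at most $[\one\T w/w(n_0)]^{1/2}$ times the right-hand side of Eq.~\eqref{eq:errz} at $z=1$.

For unbalanced defects, let $\mathfrak F^{[a]}$ be the MFPT of the static chain of Sec.~\ref{sec:unbal}. Let $\mathfrak F_{\max}$ be the largest true MFPT over all initial sites and states of the switches. If $\delta_a\mathfrak F_{\max}<1$, then (Appendix~\ref{ap:unbal})
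\begin{equation}\label{eq:errF}
\frac{|\mathfrak F^{[a]}-\mathfrak F|}{\mathfrak F}\le\frac{\delta_a\mathfrak F_{\max}}{1-\delta_a\mathfrak F_{\max}} .
\end{equation}

\subsection{Necessary and sufficient conditions for disorder indifference}\label{sec:indiff}

We now ask when $\mathfrak F=\mathcal F$ regardless of what the defects do. Here we drop both the balance condition and the switching model of Sec.~\ref{sec:switch}. We assume that $A_\xi$ is a valid transition matrix for every $\xi\in[0,1]^M$. We call a process $\xi(t)\in[0,1]^M$ \emph{admissible} if it is stationary and the walker is still absorbed with certainty from every site. It need not be Markov, and its components may be correlated. Periodic driving with a random phase is one example.

Call defect $k$ a \emph{source} if $J_k\ne0$, and a \emph{detector} if $\tau_k\ne0$. A \emph{chain} is a sequence of $m\ge1$ distinct defects $k_1,\dots,k_m$ that starts at a source and ends at a detector. It is \emph{statically linked} if $K_{k_{i+1}k_i}(1)\ne0$ for all $i<m$. It is \emph{dynamically linked} if none of the functions $K_{k_{i+1}k_i}(z)$ vanishes identically. These notions involve only the homogeneous propagator. In Appendix~\ref{ap:indiff} we prove the following.

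\emph{(i) One has $\mathfrak F=\mathcal F$ for every admissible constant $\xi$ if and only if no chain is statically linked.}

\emph{(ii) One has $\mathfrak F=\mathcal F$ for every admissible process $\xi(t)$ if and only if no chain is dynamically linked.}

For one defect both conditions read $J\tau=0$. In the static case this agrees with the factorised response found in Ref.~\cite{bao}. A single defect to which the MFPT is indifferent when frozen thus has no effect on it under any admissible switching.

The criterion shows that indifference occurs in every dimension. Let $A$ be symmetric and let $\mathcal R$ be any non-empty set of sites. Release the walker at $n\in\mathcal R$ with probability proportional to $\chi(n)$, the probability that the homogeneous walk from $n$ is absorbed without being in $\mathcal R$ at any later time. If $\psi(n)$ is the probability of ever being in $\mathcal R$ when starting from $n$, then $(I-A)\psi$ equals $\chi$ on $\mathcal R$ and vanishes elsewhere. Hence $V$ is proportional to $\psi$ and is constant on $\mathcal R$, so no symmetric defect inside $\mathcal R$ is a source. The MFPT is then unchanged by any number of such defects under any admissible switching.

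If $\mathcal R$ can be left through only one site, the walker simply starts at that site. The result of Ref.~\cite{SG} is the case of one frozen barrier in the interval $\mathcal R=\{1,\dots,n_0\}$. Taking $\mathcal R$ to be the whole domain gives a fluctuating lattice version of the invariance of mean residence times \cite{kac,blanco}.

Conditions (i) and (ii) are not equivalent. Take a row of four sites $1,2,3,4$ of the square lattice, with one target next to site 2, another next to site 3, and reflecting walls elsewhere. Each allowed jump has probability $h\le1/4$, and the walker starts at site 2. Place barriers on the bonds $\{2,3\}$ and $\{3,4\}$, so that $b_1=e_2-e_3$, $b_2=e_3-e_4$ and $c_k=hb_k$. Multiplying by $I-A$, one checks that
\begin{equation}
\ph(1)b_1=\frac{e_1+e_2-e_3-e_4}{3h},\qquad \ph(1)b_2=-\frac{e_4}{h}.
\end{equation}
It follows that $J=(1/3,0)\T$, $\tau=(0,-1/h)\T$ and $K(1)=\mathrm{diag}(2/3,1)$, whereas $K_{21}(0)=-h$. The only chain is dynamically linked but not statically linked. Frozen permeable barriers of any strengths leave the MFPT unchanged, and so does either barrier switching in the absence of the other. When both are two-state gates, however, Eq.~\eqref{eq:mfpt} gives $\mathfrak F-\mathcal F=\tau_2J_1\Lambda_{21}/|I-\Lambda K|$. For $\theta_1=\theta_2=1/2$, Eq.~\eqref{eq:four} then yields
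\begin{equation}
\mathfrak F-\mathcal F=\frac{h^2\rho^4}{16}+O(\rho^5).
\end{equation}
No theory that replaces each gate by a permeable barrier of some effective strength can reproduce this shift.

\section{Dynamic Bond Percolation}\label{sec:perc}

As an application, let every bond of $\mathbb Z^d$ carry a two-state gate that is open with probability $p$ and impenetrable otherwise. At each step the walker crosses each adjacent open bond with probability $h\le1/(2d)$. This is the discrete-time form of the model that Harrison and Zwanzig treated in an effective medium approximation \cite{harrison}. In continuous time there are rigorous bounds on the order of magnitude of its diffusion coefficient, together with monotonicity results \cite{PSS,sharp}.

In Appendix~\ref{ap:perc} we show that the mean-squared displacement along an axis is $2Dt+O(1)$, with
\begin{equation}\label{eq:D}
D=h\Big[1-\sum_{l\parallel k}\Lambda_{lk}(1)\Big]=\sum_{a\ge0}D_a\rho^a,\qquad |D_a|\le2hp .
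\end{equation}
Here $k$ is any bond, and the first sum runs over all bonds with the same direction and orientation, including $k$. The series converges for every $d$, every $p$ and every $\rho<1$, on both sides of the static percolation threshold. By translation invariance one column of $\Lambda$ suffices. At fixed $d$ and $\rho$, the value of $D$ is therefore obtained to accuracy $\epsilon$ in $\exp[O(\sqrt{\ln(1/\epsilon)})]$ operations.

With $\beta=1-2h-(2d-3)hp$, the first terms are
\begin{equation}\label{eq:D3}
D=hp-2h^2p(1-p)\Big\{\rho+\beta\rho^2+\big[\beta^2+(2d-1)h^2p^2\big]\rho^3\Big\}+R,
\qquad |R|\le\frac{2hp\,\rho^4}{1-\rho}.
\end{equation}
The leading correction is negative because a bond that has just been crossed is more likely than the others to be open, which favours a step back.

\section{Conclusion}\label{sec:conc}

We have extended the defect technique for inert heterogeneities from frozen to independently fluctuating disorder, without the exponential growth in the number of unknowns that the extension appears to require. For balanced defects, the propagator and the MFPT follow from matrices of the same order as in the static theory, and the memory matrix is given by a series that converges at every switching rate. Other defects reduce to a static problem whose size is linear in $M$. We have also characterised disorder indifference in any dimension, and shown that it can be lost when two defects fluctuate together.

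The method has limitations. The truncation order must grow as $\rho\to1$, and we have not optimised $\gamma$, so very slow gates may remain expensive in practice. The estimates of cost are operation counts, and we have not tested them numerically. They use discrete time and the independence of the switches, whereas the indifference criterion does not need independence. Finding comparable estimates in continuous time, or for switches that interact with each other or with the walker, remains open.

\appendix

\section{Derivation of the Propagator}

\subsection{Elimination of the switches}\label{ap:elim}

Let $\pi=\prod_k\pi_k$, and write the joint probability of the walker and the switches at time $t$ as $\pi(\sigma)f_t(n,\sigma)$. Let $\Pi_k$ be the average over $\sigma_k$ and let $\sP=\prod_k\Pi_k$. Then $\sP f_t$ is the occupation probability, and $f_0=\sP f_0$. A jump of the walker acts as $(\sA f)(\cdot,\sigma)=A_{\xi(\sigma)}f(\cdot,\sigma)$.

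A move of switch $k$ according to $W_k$ acts on $f$ as the conditional expectation over the old state given the new one. This operator $\widehat W_k$ is a contraction of $L^2(\pi_k)$ that fixes constants and preserves averages. The full update of switch $k$ is thus
\begin{equation}
(1-\rho)\Pi_k+\rho\widehat W_k=\Pi_k+\rho U_k,\qquad U_k=\widehat W_k(1-\Pi_k),
\end{equation}
with $\|U_k\|\le1$ and $U_k\Pi_k=\Pi_kU_k=0$. For $E\subseteq\{1,\dots,M\}$, define sector $E$ as the range of $\prod_{k\in E}(1-\Pi_k)\prod_{k\notin E}\Pi_k$. The sectors are orthogonal with respect to $\pi$ and span all functions. Updating all the switches amounts to applying $\sP+\sV$, where $\sV$ vanishes on the empty sector and
\begin{equation}\label{eq:V}
\sV=\rho^{|E|}\prod_{k\in E}U_k\quad\text{on sector }E\ne\emptyset .
\end{equation}
Each sector is mapped into itself.

The evolution $f_{t+1}=(\sP+\sV)\sA f_t$ gives $\widetilde f=f_0+z(\sP+\sV)\sA\widetilde f$. Applying $1-\sP$ and solving yields $\widetilde f=(1-z\sV\sA)^{-1}\sP\widetilde f$ for small $|z|$. Applying $\sP$ then gives
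\begin{equation}\label{eq:Aeff}
\Ph(z)=[I-z\Aeff(z)]^{-1},\qquad \Aeff(z)=\sP\sA(1-z\sV\sA)^{-1}\sP .
\end{equation}
The matrix $A$ commutes with $\sP$ and $\sV$, so $\sP A\sV=\sV A\sP=0$. In each term $\sP\sA(\sV\sA)^m\sP$ with $m\ge1$, the first and last factors $\sA$ may therefore be replaced by $B\Xi C\T$. Hence $\Aeff=A+B\Lambda C\T$, with
\begin{equation}\label{eq:Lam}
\Lambda_{kl}(z)=\delta_{k,l}\langle\xi_k\rangle+\sum_{m\ge1}z^m\,\sP\Big[\xi_k\,c_k\T\,\sV(\sA\sV)^{m-1}\,b_l\,\xi_l\Big].
\end{equation}
The $m$th term is a polynomial in $\rho$ divisible by $\rho^m$, so $\Lambda_a$ has degree at most $a$ in $z$.

Equation~\eqref{eq:Aeff} now reads $\Ph=\ph+z\ph B\Lambda C\T\Ph$. Multiplying by $\Lambda C\T$ and solving for $\Lambda C\T\Ph$ gives
\begin{equation}\label{eq:wood}
\Ph=\ph+z\,\ph B\,(I-z\Lambda K)^{-1}\Lambda C\T\ph=\ph-\ph BH^{-1}\Lambda C\T\ph .
\end{equation}
The identity $|H-xy\T|=|H|(1-y\T H^{-1}x)$ turns this into Eq.~\eqref{eq:prop}. All quantities are rational in $z$, so the result extends from small $|z|$ as an identity between rational functions.

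\subsection{Convergence at every switching rate}\label{ap:conv}

Assume Eq.~\eqref{eq:bal}. The Cauchy--Schwarz inequality gives
\begin{equation}
|(A_\xi f)(n)|^2\le(A_\xi w)(n)\sum_m(A_\xi)_{n,m}\frac{|f(m)|^2}{w(m)} .
\end{equation}
Dividing by $w(n)$ and summing over $n$ shows that $\|A_\xi\|\le1$. Hence $\|\sA\|\le1$ in the norm $\|f\|^2=\sum_{n,\sigma}\pi(\sigma)|f(n,\sigma)|^2/w(n)$.

Now let $\rho$ in Eq.~\eqref{eq:V} be complex, with $|\rho|<1$. Since the sectors are orthogonal, $\|\sV\|\le|\rho|$. The sum in Eq.~\eqref{eq:Lam} thus converges locally uniformly, and $\Lambda$ is analytic for $|\rho|<1$ and $|z\rho|<1$. This proves that Eq.~\eqref{eq:series} converges.

To bound its terms, take $|z|\le1$ and a function $y=\sP y$, and put $f=(1-z\sV\sA)^{-1}y$. Then $\Aeff y=\sP\sA f$, and $f=y+z\sV\sA f$ is an orthogonal decomposition. Since $\sV=\sV(1-\sP)$,
\begin{equation}
\|\Aeff y\|^2+\|(1-\sP)\sA f\|^2=\|\sA f\|^2\le\|f\|^2\le\|y\|^2+\|(1-\sP)\sA f\|^2 .
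\end{equation}
Therefore
\begin{equation}\label{eq:schur}
\|\Aeff(z)\|\le1\qquad\text{for all complex }|\rho|<1\text{ and }|z|\le1 .
\end{equation}
Cauchy's estimate, on circles in the $\rho$ plane whose radii tend to one, gives $\|B\Lambda_aC\T\|\le1$ for all $a\ge1$. Summing the geometric tail proves Eq.~\eqref{eq:eta}.

The inverses of $\Ph$ and $\Ph^{[a]}$ differ in norm by at most $\eta_a$, and a Neumann series about either one gives Eq.~\eqref{eq:errz}. On the disc $|z|\le t/(t+1)$, Eq.~\eqref{eq:schur} gives $\|\Ph(z)\|\le t+1$. Cauchy's estimate for the coefficient of $z^t$, together with $(1+1/t)^t\le e$, proves Eq.~\eqref{eq:errt}.

Finally, suppose that $\ph(1)$ and $\Ph(1)$ are finite. Letting $z\to1^-$ in Eq.~\eqref{eq:Aeff} shows that $I-\Aeff(1)$ is invertible. Since $|I-\Aeff(1)|=|I-A|\,|I-\Lambda(1)K(1)|$, Eq.~\eqref{eq:wood} holds at $z=1$, and Eq.~\eqref{eq:mfpt} follows.

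\subsection{Two-state gates}\label{ap:gates}

For $0<\theta_k<1$ put $\omega_k=(\xi_k-\theta_k)/\sqrt{v_k}$. Then
\begin{equation}
\xi_k=\theta_k+\sqrt{v_k}\,\omega_k,\qquad \xi_k\omega_k=\sqrt{v_k}+(1-\theta_k)\omega_k .
\end{equation}
Sector $E$ consists of lattice vectors multiplied by $\prod_{k\in E}\omega_k$, and on it $\sV=\rho^{|E|}$ for $E\ne\emptyset$. The block of $\sA$ that stays in sector $\{k\}$ is $A_{\{k\}}$. The blocks that add or remove an element $k$ are $\sqrt{v_k}\,b_kc_k\T$, and no block changes more than one element.

The $m$th term of Eq.~\eqref{eq:Lam} is thus a sum over sequences of non-empty sets $E_1=\{l\},\dots,E_m=\{k\}$, each carrying the power $\rho^{|E_1|+\dots+|E_m|}$. A sequence that is not constant must pass through a set with two elements, and so carries at least $\rho^4$. The constant sequences give Eq.~\eqref{eq:low}. For $k\ne l$ the only sequence of order four is $\{l\},\{l,k\},\{k\}$, which gives Eq.~\eqref{eq:four}.

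\section{The Memory of the Walker}

\subsection{Counting records}\label{ap:count}

A \emph{record} at a site $y_0$ is a set of distinct defects, each with one of at most $s$ labels and an integer age $j\ge1$. We require that there be a path $y_0,y_1,y_2,\dots$ of equal or neighbouring sites such that every defect of age $j$ contains $y_j$. The \emph{weight} of a record is the sum of the ages of its defects. We show that, for $a\ge1$, the number $\mathcal N_a$ of records of weight at most $a$ at a given site obeys
\begin{equation}\label{eq:count}
\mathcal N_a\le2\,(2\Gamma_1)^{\sqrt{2a}}\,e^{2(d+2)\sqrt a},\qquad \Gamma_1=\Gamma(s+1)^\Gamma .
\end{equation}
This is the same type of growth as that of the number of partitions of $a$ \cite{HR}.

Let the distinct ages in a record be $j_1<\dots<j_r$, and put $\Delta_i=j_i-j_{i-1}$ with $j_0=0$. Then
\begin{equation}
\sum_{i=1}^r(r+1-i)\Delta_i=\sum_{i=1}^rj_i\le a ,
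\end{equation}
so that $r\le\sqrt{2a}$. The inequality of arithmetic and geometric means gives $r!\prod_i\Delta_i\le(a/r)^r$. Using $r!\ge(r/e)^r$, and then $\ln x\le x/e$ with $x=\sqrt{ea}/r$, we find
\begin{equation}\label{eq:amgm}
\prod_i\Delta_i\le(ea/r^2)^r\le e^{2\sqrt a}.
\end{equation}
Given $y_{j_{i-1}}$, there are at most $\Gamma\Delta_i^d$ choices for $y_{j_i}$. There are then at most $(s+1)^\Gamma$ choices for the labelled defects of age $j_i$. By Eq.~\eqref{eq:amgm}, the number of records with given gaps is at most
\begin{equation}
\Gamma_1^r\prod_i\Delta_i^d\le\Gamma_1^r\,e^{2(d+2)\sqrt a}\prod_i\Delta_i^{-2}.
\end{equation}
Summing over the gaps with $\sum_{\Delta\ge1}\Delta^{-2}<2$, and then over $0\le r\le\sqrt{2a}$, proves Eq.~\eqref{eq:count}.

\subsection{Cost of the memory matrix}\label{ap:cost}

For each switch choose an orthonormal basis $\omega_{k,\alpha}$ of the functions with zero mean. The products $e_n\prod_{k\in E}\omega_{k,\alpha_k}$ then form a basis of sector $E$. To obtain column $l$ of $\Lambda_1,\dots,\Lambda_a$ we compute
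\begin{equation}
G_1=\sV b_l\xi_l,\qquad G_{m+1}=\sV\sA G_m\quad(m<a)
\end{equation}
in this basis, discarding powers of $\rho$ above $a$. The entries in Eq.~\eqref{eq:Lam} are read off from the components of $G_m$ with $|E|=1$.

Every term of $G_m$ arises from a history $(n_1,E_1),\dots,(n_m,E_m)$ and carries $\rho^{|E_1|+\dots+|E_m|}$. Put $E_0=\emptyset$. By Eq.~\eqref{eq:A}, consecutive sites are equal or neighbours. At most one defect enters the set at each step, and a defect that enters at step $i$ contains $n_i$.

Give $k\in E_m$ the age $j$ if it last entered at step $m-j+1$. With the path $y_0=n_m$, $y_j=n_{m-j+1}$, the labelled set $E_m$ becomes a record at $n_m$. A defect of age $j$ belongs to the last $j$ sets, so the weight of this record is at most $\sum_i|E_i|\le a$. Its ages are distinct, so $|E_m|\le\sqrt{2a}$. Moreover, $n_m$ lies within $a$ steps of any fixed site of defect $l$.

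Each truncated $G_m$ therefore has at most $\Gamma a^d\mathcal N_a$ non-zero components, and each is a polynomial in $\rho$ of degree at most $a$. Applying $\sA$ to one component produces at most $\Gamma(1+\Gamma s)$ terms. Applying $\sV$ to one of those produces at most $s^{\sqrt{2a}+1}$ terms. By Eq.~\eqref{eq:count}, the product of these factors and of the number of steps is at most $e^{\gamma\sqrt a}$ for a suitable $\gamma(\Gamma,d,s)$. Repeating this for the $M$ columns proves Eq.~\eqref{eq:cost}.

\subsection{Reduction of unbalanced defects to a static problem}\label{ap:unbal}

Let $X_t$ be the position of the walker. Imagine that before each jump it reads the switches of all the defects that contain $X_t$. These readings determine its jump probabilities. At time $t$, list the defects that were read at an earlier time and have not been redrawn since their last reading. Label each with the state last read, and let its age be the time elapsed since that reading. With $y_j=X_{t-j}$, this list is a record at $X_t$.

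We modify the process as follows. Whenever the weight of the record exceeds $a$, which we call an overflow, all the switches are redrawn and the record is erased. The modified and true processes coincide until the first overflow.

Condition on the past positions, readings and redrawing times. The switches are then independent. An unlisted switch has law $\pi_k$, and a listed switch of age $j$ has the law obtained from its label by $j$ steps of $W_k$. This follows by induction on $t$. Reading some switches does not change the law of the others, the jump depends only on the readings, the updates are independent and preserve $\pi_k$, and an overflow restores the law $\pi$.

Consequently the position and the record form a time-independent Markov chain. We identify the empty records with the lattice sites, and the non-empty ones are the auxiliary states. These lie within $a$ steps of a defect, so there are at most $M\Gamma(a+1)^d\mathcal N_a$ of them. The transition matrix differs from $A\oplus0$ only in their columns and in those of the at most $\Gamma M$ sites contained in defects. Each altered column is a static defect in the sense of Eq.~\eqref{eq:A}, with unperturbed propagator $\ph\oplus I$. After enlarging $\gamma$ if necessary, their number is at most $Me^{\gamma\sqrt a}$.

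It remains to show that overflows are rare. Number the defects that contain each site from $1$ up to at most $\Gamma$. An overflow at time $t$ determines a finite set $Z$ of pairs $(j,i)$, where $(j,i)$ means that the $i$th defect at $X_{t-j}$ is listed with age $j$. Its weight $\ell(Z)=\sum_{(j,i)\in Z}j$ exceeds $a$. Let $j_*$ be the largest age in $Z$ and let $\mathcal T$ be the absorption time of the modified process.

For a given $Z$ to occur, one needs $t\ge j_*$ and $\mathcal T>t-j_*$. In addition, for each $j'\le j_*$, the switches associated with the pairs that have $j\ge j'$ must escape redrawing in the update that follows time $t-j'$. These switches are distinct, and their identities are known before that update. Conditioning on one update at a time gives a total factor $\rho^{\ell(Z)}$. Thus
\begin{equation}\label{eq:over}
\Pr(\text{overflow at }t)\le\sum_{Z:\ \ell(Z)>a,\ j_*\le t}\rho^{\ell(Z)}\Pr(\mathcal T>t-j_*).
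\end{equation}
Furthermore,
\begin{equation}
\sum_{Z:\ \ell(Z)>a}\rho^{\ell(Z)}\le\rho^{a/2}\sum_Z\rho^{\ell(Z)/2}=\rho^{a/2}\prod_{j\ge1}(1+\rho^{j/2})^\Gamma\le\delta_a .
\end{equation}
Put $\mathcal T_t=\langle\min(\mathcal T,t)\rangle=\sum_{t'=0}^{t-1}\Pr(\mathcal T>t')$. Summing Eq.~\eqref{eq:over} over time shows that the mean number of overflows up to time $t$ is at most $\delta_a\mathcal T_t\le t\delta_a$. This proves the statement in Sec.~\ref{sec:unbal}.

For the MFPT, let $Y_t$ be the true MFPT from the site and switch configuration that the modified process occupies at time $t$, with $Y_t=0$ after absorption. Then $\langle Y_0\rangle=\mathfrak F$. Before absorption, an ordinary step lowers the conditional mean of $Y_t$ by exactly one. An overflow changes $Y_t$ by at most $\mathfrak F_{\max}$. Hence
\begin{equation}
\big|\langle Y_t\rangle+\mathcal T_t-\mathfrak F\big|\le\delta_a\mathfrak F_{\max}\mathcal T_t .
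\end{equation}
Since $Y_t\ge0$, this gives $\mathcal T_t\le\mathfrak F/(1-\delta_a\mathfrak F_{\max})$ for all $t$. It follows that $\mathfrak F^{[a]}=\lim_t\mathcal T_t$ obeys the same bound and that $\langle Y_t\rangle\to0$. Letting $t\to\infty$ proves Eq.~\eqref{eq:errF}.

\section{Proof of the Disorder Indifference Criteria}\label{ap:indiff}

Let $\kappa_{kl}(t)=c_k\T A^tb_l$, so that $K_{kl}(z)=\sum_t\kappa_{kl}(t)z^t$. These coefficients decay exponentially, because absorption is certain. Expand $\mathfrak F=\sum_t\one\T\Phi(t)\mu$ in powers of $\xi$. The sum over the time after the last factor of $\xi$ produces $\tau$. By stationarity, the sum over the time before the first factor produces $J$. The result is
\begin{equation}\label{eq:dyson}
\mathfrak F-\mathcal F=\sum_{r\ge1}\ \sum_{l_1,\dots,l_r}\ \sum_{0=t_1<\dots<t_r}
\tau_{l_r}J_{l_1}\prod_{i=1}^{r-1}\kappa_{l_{i+1}l_i}(t_{i+1}-t_i-1)\,
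\Big\langle\prod_{i=1}^r\xi_{l_i}(t_i)\Big\rangle .
\end{equation}
The expansion converges absolutely, for every $\mu$, when all strengths are below a sufficiently small constant. Every stationary process that is this weak is therefore admissible.

\subsection{Necessity}

Suppose that a dynamically linked chain exists, and take a shortest one, $k_1,\dots,k_m$. Choose $r_i\ge0$ with $\kappa_{k_{i+1}k_i}(r_i)\ne0$, and put $p_1=0$ and $p_{i+1}=p_i+r_i+1$. Take a period $L>\max_ir_i$ and a phase $\phi$ uniform on $\{0,\dots,L-1\}$. Let $\xi_{k_i}(t)=\epsilon_i$ when $t+\phi\equiv p_i\pmod L$, and let all strengths vanish otherwise. This process is stationary, and for small $\epsilon_i$ Eq.~\eqref{eq:dyson} is a convergent power series in the $\epsilon_i$.

A non-zero contribution to the coefficient of $\epsilon_1\cdots\epsilon_m$ must use each $k_i$ exactly once, in an order that is itself a linked chain. Because our chain is shortest, $k_1$ is its only source and there is no link from $k_i$ to $k_{i'}$ with $i'>i+1$. The order must therefore be $k_1,\dots,k_m$, and the coefficient is
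\begin{equation}
\frac{\tau_{k_m}J_{k_1}}{L}\prod_{i=1}^{m-1}\sum_{\nu\ge0}\kappa_{k_{i+1}k_i}(r_i+\nu L).
\end{equation}
As $L\to\infty$ each sum tends to its first term, so the coefficient is non-zero for large $L$. Hence $\mathfrak F\ne\mathcal F$ for some small $\epsilon_i>0$. This proves necessity in (ii).

For (i), take a shortest statically linked chain and constant strengths $\xi_{k_i}=\epsilon_i$. The time sums in Eq.~\eqref{eq:dyson} then produce entries of $K(1)$. The same argument gives the non-zero coefficient $\tau_{k_m}J_{k_1}\prod_iK_{k_{i+1}k_i}(1)$.

\subsection{Sufficiency}

Suppose that no chain is statically linked, and let $\xi$ be constant. After the time sums, every term of Eq.~\eqref{eq:dyson} vanishes, because erasing the loops from a non-zero term would leave a statically linked chain. The rational function $\one\T(I-A_\xi)^{-1}\mu-\mathcal F$ thus vanishes for all small $\xi$, and hence wherever $I-A_\xi$ is invertible. This proves (i).

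For (ii) we need an argument that does not rely on the convergence of Eq.~\eqref{eq:dyson}. We use the relation between a mean passage time and the population maintained by a steady influx \cite{little}. Let $S$ consist of the sources and of all the defects that can be reached from them by dynamic links. If no chain is dynamically linked, then $\tau_k=0$ for all $k\in S$. Let $\mathcal E$ be the span of the vectors $A^tb_l$ with $l\in S$ and $t\ge0$. For $k\notin S$, the vector $c_k$ is orthogonal both to $V$ and to $\mathcal E$.

Define $x_0=V$ and $x_{t+1}=A_{\xi(t)}x_t+\mu$. Since $AV+\mu=V$, induction shows that $x_t-V\in\mathcal E$ and that
\begin{equation}
x_{t+1}-V=A(x_t-V)+\sum_{k\in S}\xi_k(t)\,b_k\,c_k\T x_t .
\end{equation}
Multiplying by $T\T$ removes the sum, a cancellation of the kind exploited in Ref.~\cite{blom}. With $T\T A=T\T-\one\T$ we obtain, for every history of the defects,
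\begin{equation}\label{eq:pop}
T\T(x_{t+1}-x_t)=\mathcal F-\one\T x_t .
\end{equation}
On the other hand, stationarity gives
\begin{equation}
\langle x_t\rangle=\Phi(t)V+\sum_{t'=0}^{t-1}\Phi(t')\mu .
\end{equation}
For an admissible process $\Phi(t)\to0$. Therefore $\langle x_{t+1}-x_t\rangle\to0$ and $\one\T\langle x_t\rangle\to\mathfrak F$. Averaging Eq.~\eqref{eq:pop} and letting $t\to\infty$ gives $\mathfrak F=\mathcal F$.

\section{Diffusion Coefficient of Dynamic Percolation}\label{ap:perc}

Orient every bond along the positive direction of its axis. The model has $A=I-hBB\T$, $C=hB$ and $\theta_k=1-p$, and it is balanced with $w=\one$. The derivations of Eqs.~\eqref{eq:Aeff}, \eqref{eq:Lam} and \eqref{eq:schur} use only the orthogonal decomposition into sectors and the bounds on $\sA$ and $\sV$. They therefore hold on $\ell^2(\mathbb Z^d)\otimes L^2(\pi)$, with $E$ running over the finite sets of bonds.

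The operator $\Aeff=I-hB(I-\Lambda)B\T$ is translation invariant. Its coefficient of $z^m$ has range at most $m+1$ and norm at most $|\rho|^m$. Its Fourier symbol is thus smooth in the wave vector, and the symbol and its derivatives are analytic for $|\rho|<1$ and $|z\rho|<1$. For a wave vector of length $\nu$ along an axis, reflection symmetry gives the symbol the form
\begin{equation}
1-D(z)\nu^2+O(\nu^4),\qquad D(z)=h\Big[1-\sum_{l\parallel k}\Lambda_{lk}(z)\Big].
\end{equation}
By Eq.~\eqref{eq:Aeff}, the mean-squared displacement along that axis has generating function $2zD(z)/(1-z)^2$. Since $D(z)$ is analytic for $|z|<1/\rho$, the mean-squared displacement is $2D(1)t+O(1)$.

By Eq.~\eqref{eq:schur} the symbol has modulus at most one, so $\operatorname{Re}D(1)\ge0$ for all complex $|\rho|<1$. Carath\'eodory's inequality states that a function $\sum_aD_a\rho^a$ that is analytic with non-negative real part in the unit disc has $|D_a|\le2\operatorname{Re}D_0$. With $D_0=hp$ this proves Eq.~\eqref{eq:D} and the bound on $R$.

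Finally, $A_{\{k\}}$ describes a symmetric walk that crosses bond $k$ with probability $h(1-p)$ and every other bond with probability $hp$. The vector $A_{\{k\}}b_k$ has entries $\pm\beta$ at the two ends of bond $k$, and entries $\pm hp$ at their $2(2d-1)$ other neighbours. Hence $b_k\T A_{\{k\}}^{a-1}b_k$ equals $2$, $2\beta$ and $2\beta^2+2(2d-1)h^2p^2$ for $a=1$, $2$ and $3$, respectively. Substituting into Eq.~\eqref{eq:low} gives Eq.~\eqref{eq:D3}.

\begin{thebibliography}{99}
\bibitem{bressloff} P. C. Bressloff, SIAM J. Appl. Math. \textbf{76}, 1658 (2016).
\bibitem{druger} S. D. Druger, A. Nitzan, and M. A. Ratner, J. Chem. Phys. \textbf{79}, 3133 (1983).
\bibitem{montroll} E. W. Montroll and R. B. Potts, Phys. Rev. \textbf{100}, 525 (1955).
\bibitem{giuggioli} L. Giuggioli, Phys. Rev. X \textbf{10}, 021045 (2020).
\bibitem{SG} S. Sarvaharman and L. Giuggioli, \emph{Particle-environment interactions in arbitrary dimensions: A unifying analytic framework to model diffusion with inert spatial heterogeneities}, arXiv:2209.09014.
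\bibitem{kay} T. Kay and L. Giuggioli, \emph{Diffusion through permeable interfaces: Fundamental equations and their application to first-passage and local time statistics}, arXiv:2209.06023.
\bibitem{das} D. Das and L. Giuggioli, \emph{Dynamics of lattice random walk within regions composed of different media and interfaces}, arXiv:2211.12388.
\bibitem{review} L. Giuggioli, S. Sarvaharman, D. Das, D. Marris, and T. Kay, \emph{Multi-target search in bounded and heterogeneous environments: a lattice random walk perspective}, arXiv:2311.00464.
\bibitem{bao} R. Bao and S. Liang, \emph{Exact first-passage time response theory from steady-state response}, arXiv:2608.11202.
\bibitem{blom} K. Blom and U. Thiele, \emph{Stationary invariants of perturbed Markov networks}, arXiv:2612.26561.
\bibitem{harrison} A. K. Harrison and R. Zwanzig, Phys. Rev. A \textbf{32}, 1072 (1985).
\bibitem{levermore} C. D. Levermore, W. Nadler, and D. L. Stein, Phys. Rev. E \textbf{51}, 2779 (1995).
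\bibitem{BMP} C. Boldrighini, R. A. Minlos, and A. Pellegrinotti, \emph{Random walk in a fluctuating random environment with Markov evolution}, Amer. Math. Soc. Transl. Ser. 2 \textbf{198}, 13 (2000).
\bibitem{ABF} L. Avena, O. Blondel, and A. Faggionato, \emph{Analysis of random walks in dynamic random environments via $L^2$-perturbations}, arXiv:1602.06322.
\bibitem{BZ} A. Bandyopadhyay and O. Zeitouni, \emph{Random walk in dynamic Markovian random environment}, arXiv:math/0509066.
\bibitem{PSS} Y. Peres, A. Stauffer, and J. E. Steif, Probab. Theory Relat. Fields \textbf{162}, 487 (2015).
\bibitem{zwanzig} R. Zwanzig, J. Chem. Phys. \textbf{33}, 1338 (1960).
\bibitem{mookerjee} A. Mookerjee, J. Phys. C \textbf{6}, L205 (1973).
\bibitem{nagy} B. Sz.-Nagy and C. Foia\c{s}, \emph{Harmonic Analysis of Operators on Hilbert Space} (North-Holland, Amsterdam, 1970).
\bibitem{kac} M. Kac, Bull. Am. Math. Soc. \textbf{53}, 1002 (1947).
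\bibitem{blanco} S. Blanco and R. Fournier, Europhys. Lett. \textbf{61}, 168 (2003).
\bibitem{sharp} \emph{Sharp diffusivity bounds for dynamical percolation}, arXiv:2612.47879.
\bibitem{HR} G. H. Hardy and S. Ramanujan, Proc. London Math. Soc. (2) \textbf{17}, 75 (1918).
\bibitem{little} J. D. C. Little, Oper. Res. \textbf{9}, 383 (1961).
\end{thebibliography}

\end{document}
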